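\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\xxx}{\mathcal{X}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pap}{\mathcal{P}_{\infty}}
\newcommand{\bt}{\nn^{<\nn}}
\newcommand{\ct}{2^{<\nn}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title[A canonical dichotomy for M-families]{A canonical dichotomy for analytic families and M-families}
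\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\aaa$ be an analytic hereditary family and $\bbb$ a $C$-measurable
M-family. We show that $\aaa$ fails to be countably generated in $\bbb^\perp$
exactly when some copy of the Cantor tree has all its infinite chains in $\aaa$
and all its combs in $\bbb$. This strengthens both dichotomies of Dodos and
Kanellopoulos, and the configuration obtained is optimal. We extend the result
to countably many analytic families and countably many M-families. We also
show, in ZFC, that neither assumption on $\bbb$ can be removed from any of
these dichotomies.
\end{abstract}

\maketitle

\section{Introduction}

For a family $\bbb$ of infinite subsets of $\nn$, let $\bbb^\perp$ be the ideal
of all sets which meet each member of $\bbb$ in a finite set. A family $\aaa$
is \textit{orthogonal} to $\bbb$ if $\aaa\subseteq\bbb^\perp$. It is
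\textit{countably generated} in $\bbb^\perp$ if there are countably many sets in
$\bbb^\perp$ such that each member of $\aaa$ is almost included in one of them.
Since the work of S. Todor\v{c}evi\'{c} on analytic gaps \cite{To1}, one expects
that when a definable pair $(\aaa,\bbb)$ lacks a separation property of this
kind, some concrete configuration inside the pair is responsible.

P. Dodos and V. Kanellopoulos \cite{DK} found two such configurations without
assuming that $\bbb$ is analytic. They call a hereditary family $\bbb$ an
\textit{M-family} if, whenever $B_0,B_1,\dots$ belong to $\bbb$, some member of
$\bbb$ is almost included in each of the sets $\bigcup_{n\geq k}B_n$. Suppose
that $\bbb$ is a $C$-measurable M-family and that $\aaa$ is analytic,
hereditary, orthogonal to $\bbb$ and not countably generated in $\bbb^\perp$.
Theorems I and II of \cite{DK} assert, respectively, the following.
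\begin{enumerate}
\item[(L)] The pair $(\aaa,\bbb)$ contains a perfect Lusin gap.
\item[(W)] Some one-to-one map $\bt\to\nn$ sends the infinite chains into $\aaa$
and the infinite subsets of well-founded trees into $\bbb^{\perp\perp}$.
\end{enumerate}

Our first result replaces (L) and (W) by one stronger conclusion. It is stated
in terms of \textit{combs}, the antichains whose nodes leave a fixed branch one
after another and always in the same direction (precise definitions are in
\S 2). Every infinite antichain of $\ct$ contains a comb.
\medskip

\noindent\textbf{Theorem A.} \textit{Let $\aaa$ be an analytic hereditary family
and $\bbb$ a $C$-measurable M-family on $\nn$. Then exactly one of the following
holds.
\begin{enumerate}
\item[(i)] $\aaa$ is countably generated in $\bbb^\perp$.
\item[(ii)] There is a one-to-one map $\psi:\ct\to\nn$ which sends every infinite
chain to a member of $\aaa$ and every comb to a member of $\bbb$.
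\end{enumerate}}
\medskip

Alternative (ii) gives (L). It also gives (W) with the subsets of well-founded
trees replaced by \textit{all} sets that contain no infinite chain. No further
improvement of this kind is possible, because the chains and the combs of $\ct$
themselves satisfy the hypotheses and violate (i). Thus the pairs violating (i)
have a least element with respect to embeddings.

The second result concerns many families at once. Countably many families are
\textit{countably separated} if there is a countable $\ccc\subseteq\pow(\nn)$
such that, whenever one set is chosen from each family, finitely many of the
chosen sets can be enlarged to members of $\ccc$ whose intersection is finite.
Let $I$ be either $\{0,\dots,k-1\}$ with $k\geq2$, or $\nn$. In the first case
let $T_I=k^{<\nn}$. In the second let $T_I$ be the tree of all $s\in\bt$ with
$s(n)\leq n+1$ for $n<|s|$.
\medskip

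\noindent\textbf{Theorem B.} \textit{Let $\aaa_i$ $(i\in I)$ be analytic
hereditary families and $\bbb_n$ $(n\in\nn)$ be $C$-measurable M-families on
$\nn$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] The families $\aaa_i$ and $\bbb_n$, taken together, are countably
separated.
\item[(ii)] There is a one-to-one map $\psi:T_I\to\nn$ which, for all $i$ and
$n$, sends every $i$-chain to a member of $\aaa_i$ and every comb of level at
least $n$ to a member of $\bbb_n$.
\end{enumerate}}
\medskip

It is natural to ask whether the assumptions on $\bbb$ are needed. They are,
already for the weaker conclusions (L) and (W).
\medskip

\noindent\textbf{Theorem C.} \textit{Call a pair $(\aaa,\bbb)$ of hereditary
orthogonal families \emph{exceptional} if $\aaa$ is Borel and not countably
generated in $\bbb^\perp$, and yet both \emph{(L)} and \emph{(W)} fail.
\begin{enumerate}
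\item[(a)] For every hereditary family $\bbb$ which is not an M-family there is
$\aaa$ such that $(\aaa,\bbb)$ is exceptional.
\item[(b)] There is an exceptional pair $(\aaa,\bbb)$ in which $\bbb$ is an
M-family.
\end{enumerate}}
\medskip

In particular, among the $C$-measurable hereditary families, the M-families are
precisely those for which the dichotomy of Theorem A holds for all analytic
$\aaa$. The assumption on $\aaa$ cannot be changed to ``co-analytic'' in ZFC
(Remark \ref{r-thin}).

Let us describe the closest earlier work besides \cite{DK}. Cantor trees whose
antichains all converge to one point were studied in Rosenthal compacta by
Argyros, Dodos and Kanellopoulos \cite{ADK}. Dodos \cite{Do} used (L) and a
partition theorem for antichains to produce such a tree for the weakly null
sequences of a Banach space not containing $\ell_1$. Theorem A is an abstract
counterpart of these results. Tree dichotomies for the countable separation of
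\textit{analytic} families are due to Todor\v{c}evi\'{c} \cite{To1} for two
families, and to Avil\'{e}s and Todor\v{c}evi\'{c} for finitely many \cite{AT1}
and infinitely many \cite{AT3}. They correspond to the case $\bbb_n=\pap(\nn)$
of Theorem B. Avil\'{e}s, Plebanek and Rodr\'{\i}guez \cite{APR} treat one
analytic and one co-analytic family under analytic determinacy. Our results use
no axioms beyond ZFC.

The main point of the proof is that the diagonal sets provided by a
$C$-measurable M-family can be chosen continuously on a comeager set of
parameters (Lemma \ref{l-diag}). This is a parametrized form of
\cite[Lemma 7]{DK}. It lets us add to the usual tree construction one more
direction, along which the chains lie in $\bbb^{\perp\perp}$. We then homogenize
the combs with Milliken's theorem on strong subtrees, as in \cite{AT2}, and use
the extra direction to identify their color.

Notation and quoted results are collected in \S 2, and the tools concerning
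M-families are developed in \S 3. In \S 4 we prove a general dichotomy, from
which Theorems A and B are derived in \S 5. Theorem C is proved in \S 6.

\section{Preliminaries}

We follow \cite{Ke} for descriptive set theory. The \textit{$C$-measurable}
subsets of a Polish space are those obtained from the open sets by iterating
complementation and the Souslin operation. They form a $\sigma$-algebra, and
Borel preimages of $C$-measurable sets are $C$-measurable.

\subsection{Families}
Let $X$ be countably infinite and let $\pap(X)$ be the space of its infinite
subsets. We write $A\subseteq^*B$ when $A\setminus B$ is finite. A family
$\bbb\subseteq\pap(X)$ is \textit{hereditary} if it contains the infinite subsets
of its members. It is convenient to count the finite sets as members of
$\bbb^\perp$. Put $\co(\bbb)=\pow(X)\setminus\bbb^\perp$. For hereditary $\bbb$,
a set is in $\co(\bbb)$ if and only if it includes a member of $\bbb$, and it is
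in $\bbb^{\perp\perp}$ if and only if each of its infinite subsets does. We
quote \cite[Fact 3 and Proposition 8]{DK}.

\begin{fact}\label{f-M}
For a hereditary family $\bbb$, each of the following is equivalent to being an
M-family.
\begin{enumerate}
\item[(a)] For every decreasing sequence $(D_n)$ in $\co(\bbb)$, some $B\in\bbb$
satisfies $B\subseteq^*D_n$ for all $n$.
\item[(b)] For every sequence $(B_n)$ in $\bbb$, some $B\in\bbb$ meets $B_n$ for
infinitely many $n$.
\end{enumerate}
The intersection of finitely many $C$-measurable M-families is an M-family.
\end{fact}

\subsection{Trees, chains and combs}
For finite sequences, $|s|$ is the length, $\sqsubseteq$ is end-extension and
$s\con t$ is concatenation. The set of infinite branches of a tree $T$ of finite
sequences is denoted by $[T]$. With $I$ as in the introduction, put $I_n=I$ if
$I$ is finite and $I_n=\{0,\dots,n+1\}$ if $I=\nn$. Thus $T_I$ consists of the
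finite sequences $s$ with $s(n)\in I_n$ for $n<|s|$.

We use the terminology of \cite{AT2}. An \textit{$i$-chain} is a set
$\{w_n:n\in\nn\}$ such that $w_n\con i\sqsubseteq w_{n+1}$ for all $n$. For
$i\neq j$, an \textit{$(i,j)$-comb} is a set $\{t_n:n\in\nn\}$ for which there is
an $i$-chain $\{w_n:n\in\nn\}$ with
\[ w_n\con j\sqsubseteq t_n \quad\text{and}\quad |t_n|<|w_{n+1}|
\qquad(n\in\nn). \]
Here $w_n$ is the longest common initial segment of $t_n$ and $t_{n+1}$. We call
$(w_n)$ the \textit{spine} and $|w_0|$ the \textit{level} of the comb. A
\textit{comb} is an $(i,j)$-comb for some $i\neq j$. Infinite subsets of combs
are combs, and every infinite antichain of $k^{<\nn}$ contains a comb
\cite[\S 3]{AT2}. We write $\Ch$ and $\Cb$ for the families of all infinite
chains and all combs of $\ct$. Both are Borel and hereditary.

\subsection{Lusin gaps}
A \textit{perfect Lusin gap} in $(\aaa,\bbb)$ is a continuous injection
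$z\mapsto(A_z,B_z)$ of $2^\nn$ into $\aaa\times\bbb$ such that
$A_z\cap B_z=\varnothing$ for all $z$, while
$(A_z\cap B_{z'})\cup(A_{z'}\cap B_z)\neq\varnothing$ for $z\neq z'$. Say that a
set $C$ \textit{separates} $(A,B)$ if $A\subseteq C$ and $B\cap C$ is finite. The
next observation is standard.

\begin{fact}\label{f-gap}
A given set $C$ separates only countably many pairs of a perfect Lusin gap.
\end{fact}
\begin{proof}
If $A_z\cup A_{z'}\subseteq C$ and $B_z\cap C=B_{z'}\cap C$, then both
$A_z\cap B_{z'}$ and $A_{z'}\cap B_z$ are empty, so $z=z'$. Hence a pair
separated by $C$ is determined by the finite set $B_z\cap C$.
\end{proof}

\subsection{Partition theorems}
Let $W$ be a finitely branching rooted tree of height $\omega$ without terminal
nodes, with levels $W(n)$. A \textit{strong subtree} of $W$ is a set
$R=\bigcup_nR(n)$ such that $R(n)\subseteq W(h_n)$ for some $h_0<h_1<\cdots$, the
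set $R(0)$ is a singleton, and $R(n+1)$ consists of exactly one extension of each
immediate $W$-successor of each node of $R(n)$. The following is due to
K. Milliken \cite{Mi}; see also \cite[Chapter 6]{To2}.

\begin{thm}\label{t-mil}
If $\xxx\subseteq\pow(W)$ is $C$-measurable, then $W$ has a strong subtree $R$
such that either all or none of the strong subtrees of $R$ belong to $\xxx$.
\end{thm}

Let $p$ be a non-principal ultrafilter on $\nn$. A \textit{$p$-tree} is a
nonempty tree $P$ of strictly increasing finite sequences, closed under initial
segments, such that $\{m:t\con m\in P\}\in p$ for all $t\in P$. Its branches are
identified with infinite subsets of $\nn$. A finite intersection of $p$-trees is
a $p$-tree. The following is due to A. Louveau \cite{Lo}; see also
\cite[Chapter 7]{To2}.

\begin{thm}\label{t-lou}
If $\xxx\subseteq\pap(\nn)$ is $C$-measurable, then there is a $p$-tree $P$ with
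$[P]\subseteq\xxx$ or $[P]\cap\xxx=\varnothing$.
\end{thm}

Finally, we need two properties of Mathias forcing (\cite{Ma}; see also
\cite[Chapter 26]{Je}). Recall that the generic filter of a Mathias real $H$
consists of the conditions $(s,K)$ such that $s$ is an initial segment of $H$ and
$H\subseteq s\cup K$.
\begin{enumerate}
\item[(M1)] For every sentence of the forcing language and every infinite $K$
there is an infinite $K'\subseteq K$ such that $(\varnothing,K')$ decides the
sentence.
\item[(M2)] Every infinite subset of a Mathias real over a transitive model is a
Mathias real over the same model.
\end{enumerate}

\section{Properties of M-families}

We first show that homogeneous sets for $C$-measurable colorings can be chosen
continuously for a generic parameter.

\begin{lem}\label{l-unif}
Let $Y\subseteq\nn^\nn$ be closed and nonempty, and let $\xxx_n$ $(n\in\nn)$ be
$C$-measurable subsets of $Y\times\pap(\nn)$. There are a dense $G_\delta$ set
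$G\subseteq Y$ and a continuous map $H:G\to\pap(\nn)$ with the following
property. For all $y\in G$ and $n\in\nn$ there is a cofinite subset $H'$ of
$H(y)$ such that $\{y\}\times\pap(H')$ is included in $\xxx_n$ or disjoint from
it.
\end{lem}
\begin{proof}
A $C$-measurable set is coded by a countable well-founded tree whose terminal
nodes carry basic open sets and whose other nodes carry either complementation or
the Souslin operation. Membership in the coded set is absolute for transitive
models of a large enough finite fragment of ZFC containing the code and the
point. This follows by induction on the code: a point $z$ lies in the result of
the Souslin operation on $(E_s)_{s\in\bt}$ if and only if the tree
$\{s:z\in E_t\text{ for all }t\sqsubseteq s\}$ is ill-founded, and
well-foundedness is absolute.

Write $Y=[S]$ with $S$ a pruned tree. Fix a countable transitive model $M$ of a
sufficiently large finite fragment of ZFC which contains $S$ and a sequence of
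codes for the sets $\xxx_n$. View $S$ as a forcing notion. The branches which are
generic over $M$ form a dense $G_\delta$ subset $G_0$ of $Y$. Let
\[ \Gamma=\{(y,H)\in G_0\times\pap(\nn):H\text{ is a Mathias real over }M[y]\}. \]
The section of $\Gamma$ at any $y\in G_0$ is nonempty, since $M[y]$ is countable.

The set $\Gamma$ is Borel. Indeed, $(y,H)\in\Gamma$ if and only if for every name
$\delta\in M$ such that $\delta^y$ is dense in the Mathias forcing of $M[y]$,
there are an initial segment $s$ of $H$ and a name $\tau\in M$ for a subset of
$\nn$ with $(s,\tau^y)\in\delta^y$ and $H\subseteq s\cup\tau^y$. These
quantifiers range over countable sets. Moreover, by the forcing theorem, the set
of $y$ for which $M[y]$ satisfies a given formula about given names is relatively
open in $G_0$.

By the Jankov--von Neumann theorem, $\Gamma$ has a Baire measurable
uniformization $y\mapsto H(y)$. It is continuous on a dense $G_\delta$ set
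$G\subseteq G_0$.

Fix $y\in G$ and $n\in\nn$. By (M1), applied in $M[y]$, the conditions $(s,K)$
such that $(\varnothing,K)$ decides ``$(y,\dot H)\in\xxx_n$'' are dense. Pick one
in the generic filter of $H(y)$ and put $H'=H(y)\setminus s$. By (M2), every
$L\in\pap(H')$ is a Mathias real over $M[y]$, and its generic filter contains
$(\varnothing,K)$. So the truth value of ``$(y,L)\in\xxx_n$'' in $M[y][L]$ does
not depend on $L$. Absoluteness finishes the proof.
\end{proof}

The next lemma is the continuous diagonalization mentioned in the introduction.
The coding of diagonal sets by pairs of integers is taken from
\cite[Lemma 7]{DK}.

\begin{lem}\label{l-diag}
Let $\hhh_0\supseteq\hhh_1\supseteq\cdots$ be $C$-measurable M-families on $\nn$,
let $S\subseteq\bt$ be a nonempty pruned tree, and let $B_s\in\hhh_{|s|}$ for
$s\in S$. There are a dense $G_\delta$ set $G\subseteq[S]$ and a continuous map
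$b:G\to\pap(\nn)$ such that, for all $y\in G$ and $n\in\nn$,
\[ b(y)\in\hhh_n^{\perp\perp}\quad\text{and}\quad
b(y)\subseteq^*\bigcup_{l\geq n}B_{y|l}. \]
\end{lem}
\begin{proof}
Let $\beta(s,0)<\beta(s,1)<\cdots$ enumerate $B_s$. For $y\in[S]$ and
$L=\{l_0<l_1<\cdots\}$ put
\[ \Delta(y,L)=\{\beta(y|l_{2k},\,l_{2k+1}):k\in\nn\}. \]
As $\beta(s,l)\geq l$, this set is infinite and $\Delta$ is continuous. Apply
Lemma \ref{l-unif} to the sets $\xxx_n=\Delta^{-1}(\hhh_n)$ to get $G$ and $H$,
and let $b(y)=\Delta(y,H(y))$. Only the relation $b(y)\in\hhh_n^{\perp\perp}$
needs an argument.

Fix $y$ and $n$, and take $H'$ as in Lemma \ref{l-unif}, with $\min H'\geq n$.
For $l\in H'$ the set
\[ E_l=\{\beta(y|l,\,l'):l'\in H',\ l'>l\} \]
belongs to $\hhh_l\subseteq\hhh_n$. By Fact \ref{f-M}(b), some $B\in\hhh_n$ meets
$E_l$ for infinitely many $l\in H'$. We can therefore choose $l_0<l_1<\cdots$ in
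$H'$, two at a time, so that $\beta(y|l_{2k},l_{2k+1})\in B$ for all $k$. Thus
$\Delta(y,L)\in\hhh_n$ for one $L\in\pap(H')$, and hence for all of them. Every
infinite subset of $b(y)$ includes a set $\Delta(y,L)$ with $L\in\pap(H')$.
Consequently $b(y)\in\hhh_n^{\perp\perp}$.
\end{proof}

The last result of this section will allow us to replace several M-families by
their intersection.

\begin{prop}\label{p-int}
Let $\bbb_0,\dots,\bbb_n$ be M-families on $\nn$, of which $\bbb_1,\dots,\bbb_n$
are $C$-measurable. Then every $C\in(\bbb_0\cap\dots\cap\bbb_n)^\perp$ can be
written as $D_0\cup\dots\cup D_n$ with $D_j\in\bbb_j^\perp$.
\end{prop}
\begin{proof}
Suppose that $C$ has no such decomposition. Then there is an ultrafilter $p$ with
$C\in p$ and $p\subseteq\co(\bbb_j)$ for all $j\leq n$. It is non-principal.

We claim that for each $j\leq n$, every $p$-tree $P$ has a branch in $\bbb_j$.
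Let $E_k\in p$ be the intersection of the sets $\{m:t\con m\in P\}$ over the
finitely many $t\in P$ with all entries at most $k$. By Fact \ref{f-M}(a) there
is $B\in\bbb_j$ with $B\subseteq^*E_k$ for all $k$. Choose $m_0\in B\cap E_0$
and, recursively, $m_{l+1}\in B\cap E_{m_l}$. Then $(m_l)$ is a branch of $P$
included in $B$, which proves the claim.

By the claim and Theorem \ref{t-lou}, for $1\leq j\leq n$ there is a $p$-tree
with all its branches in $\bbb_j$. Intersect these trees with the $p$-tree of all
increasing sequences from $C$. The resulting $p$-tree has a branch in $\bbb_0$.
This branch is a subset of $C$ belonging to $\bbb_0\cap\dots\cap\bbb_n$, a
contradiction.
\end{proof}

\begin{rem}
Take $n=1$ and $C=\nn$. If two M-families are orthogonal and one of them is
$C$-measurable, then a single set almost includes every member of the first and
is almost disjoint from every member of the second. Neither family has to be
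analytic.
\end{rem}

\section{A general dichotomy}

Theorems A and B will both follow from the next statement, in which the analytic
families are replaced by one analytic set of sequences.

\begin{thm}\label{t-main}
Let $Z\subseteq\pow(\nn)^I$ be analytic and let
$\hhh_0\supseteq\hhh_1\supseteq\cdots$ be $C$-measurable M-families on $\nn$.
Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] There is a countable $\ccc\subseteq\pow(\nn)$ such that for every
$(A_i)\in Z$ there are $n\in\nn$ and $C_i\in\ccc$ $(i\in I_n)$ with
$A_i\subseteq C_i$ and $\bigcap_{i\in I_n}C_i\in\hhh_n^\perp$.
\item[(ii)] There is a one-to-one map $\psi:T_I\to\nn$ such that
\begin{enumerate}
\item[(a)] for every $x\in[T_I]$ there is $(A_i)\in Z$ with
$\psi(x|l)\in A_{x(l)}$ for all $l$, and
\item[(b)] $\psi(K)\in\hhh_n$ for every $n$ and every comb $K$ of level at least
$n$.
\end{enumerate}
\end{enumerate}
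\end{thm}

Let us first see that the alternatives exclude each other. Assume that both hold.
For every $n$ and every tuple $(C_i)_{i\in I_n}$ from $\ccc$ with intersection in
$\hhh_n^\perp$, consider the closed set
\[ \{x\in[T_I]:\psi(x|l)\in C_{x(l)}\text{ whenever }x(l)\in I_n\}. \]
By (i) and (a), these countably many sets cover $[T_I]$. By the Baire category
theorem, one of them contains all branches through some node $s$, and we may take
$|s|\geq n$. For $t\sqsupseteq s$ and $i\in I_n$, a branch through $t\con i$
shows that $\psi(t)\in C_i$. So a comb whose spine lies above $s$ is sent into
$\hhh_n^\perp$, contrary to (b).

For the rest of the section we assume that (i) fails, and we construct $\psi$.
Let $*$ be a new letter and let $U$ be the tree of all finite sequences $u$ with
$u(n)\in I_n\cup\{*\}$ for $n<|u|$.

\begin{lem}\label{l-star}
There is a one-to-one map $\lambda:U\to\nn$ with the following property. For
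every $x\in[U]$ there are $(A_i)_{i\in I}\in Z$ and
$A_*\in\bigcap_n\hhh_n^{\perp\perp}$ such that $\lambda(x|l)\in A_{x(l)}$ for all
$l$.
\end{lem}
\begin{proof}
The set $Z$ is nonempty, so it is the range of a continuous map
$y\mapsto(a_i(y))_{i\in I}$ on $\nn^\nn$. For a set $V$ we write
$a_i[V]=\bigcup_{y\in V}a_i(y)$. Call $V\subseteq\nn^\nn$ \textit{small} if (i)
holds with the image of $V$ in place of $Z$. The small sets form a proper
$\sigma$-ideal. Removing all small open sets from $\nn^\nn$ leaves a nonempty
closed set $Y$ in which no nonempty relatively open set is small. For every such
relatively open set $V$ and every $n$ we have
\begin{equation}\label{e-pos}
\bigcap_{i\in I_n}a_i[V]\in\co(\hhh_n),
\end{equation}
since otherwise the sets $a_i[V]$ would witness that $V$ is small.

Write $Y=[S]$ with $S$ pruned, and let $Y_s$ be the set of points of $Y$
extending $s$. By (\ref{e-pos}), for each $s\in S$ we can pick
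$B_s\in\hhh_{|s|}$ with $B_s\subseteq a_i[Y_s]$ for all $i\in I_{|s|}$. Let $G$
and $b$ be given by Lemma \ref{l-diag}, and put $a_*=b$. We claim that for every
nonempty relatively open $V\subseteq G$ and every $n$,
\begin{equation}\label{e-inf}
\bigcap_{d\in I_n\cup\{*\}}a_d[V]\ \text{ is infinite.}
\end{equation}
Take $y\in V$ and $k\geq n$ with $Y_{y|k}\cap G\subseteq V$. All but finitely
many $m\in a_*(y)$ lie in $B_{y|l}$ for some $l\geq k$. For such $m$ and $l$, and
for $i\in I_n$, the set $\{z\in Y_{y|l}:m\in a_i(z)\}$ is nonempty and open in
$Y$. It therefore meets $G$, and so $m\in a_i[V]$. This proves (\ref{e-inf}).

Fix a complete compatible metric on $G$. We define $\lambda(u)$ and nonempty open
sets $V_u\subseteq G$, treating the nodes $u\in U$ one at a time in order of
length and starting with $V_\varnothing=G$. Given $V_u$, use (\ref{e-inf}) to
choose a value $\lambda(u)$, not used before, which lies in $a_d[V_u]$ for all
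$d\in I_{|u|}\cup\{*\}$. For each such $d$, continuity gives a nonempty open set
$V_{u\con d}$ of diameter at most $2^{-|u|}$, with closure inside $V_u$, such
that $\lambda(u)\in a_d(y)$ for all $y\in V_{u\con d}$. If $x\in[U]$ and $y$ is
the point of $\bigcap_lV_{x|l}$, then the sets $A_d=a_d(y)$ are as required.
\end{proof}

Fix such a map $\lambda$. Note that it sends every $*$-chain into
$\bigcap_n\hhh_n^{\perp\perp}$. Call a nonempty set $S\subseteq U$ \textit{rich}
if, whenever $u\in S$ and $u\con d\in U$, the set
\[ S[u\con d]=\{v\in S:u\con d\sqsubseteq v\} \]
is nonempty. In that case the sets $S[u\con d]$ are rich too. By a \textit{comb
of $S$} we mean a comb which, together with its spine, is included in $S$.

\begin{lem}\label{l-comb}
Let $n\in\nn$, let $i,j\in I_n$ be distinct, and let $S$ be a rich set whose
nodes have length at least $n$. Then there is a rich $S'\subseteq S$ such that
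$\lambda(K)\in\hhh_n$ for every $(i,j)$-comb $K$ of $S'$.
\end{lem}
\begin{proof}
We first make the combs homogeneous, by the method of \cite[\S 2]{AT2}. Let
$W(0)$ consist of one node of $S$. Let $W(k+1)$ consist of one node of
$S[u\con d]$ for each $u\in W(k)$ and each $d$ with $u\con d\in U$. Then
$W=\bigcup_kW(k)$ is a finitely branching tree under $\sqsubseteq$.

If $R$ is a strong subtree of $W$, $u\in R(k)$ and $u\con d\in U$, write
$u\cdot d$ for the unique node of $R(k+1)$ extending $u\con d$. Let $w_0$ be the
root of $R$ and put
\[ t_k=w_k\cdot j,\qquad w_{k+1}=(w_k\cdot i)\cdot *,\qquad
\kappa(R)=\{t_k:k\in\nn\}. \]
The map $R\mapsto\lambda(\kappa(R))$ is Borel. By Theorem \ref{t-mil} we can fix
a strong subtree $R$ such that the statement ``$\lambda(\kappa(R'))\in\hhh_n$''
has the same truth value for all strong subtrees $R'$ of $R$. Write $\hgt(u)=k$
for $u\in R(k)$.

We select nodes $u_0,u_1,\dots$ of $R$ with strictly increasing heights and
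strictly increasing lengths. Let $u_0$ be the root. At stage $q>0$ take a pair
$(u_r,d)$ with $r<q$ and $u_r\con d\in U$ which has not been treated yet, with
$r$ as small as possible. Let
\[ u_q=u_r\cdot d\cdot *\cdots *, \]
computed in $R$, with enough stars to exceed all earlier heights and lengths.
Every pair is eventually treated, so $S'=\{u_q:q\in\nn\}$ is rich. It also has
the following property.
\begin{enumerate}
\item[$(\dagger)$] If $p<q$ and $v$ is the predecessor of $u_q$ in $R$ with
$\hgt(v)=\hgt(u_p)$, then $v=u_p$ or $v\con *\sqsubseteq u_q$.
\end{enumerate}
Indeed, suppose that $u_q$ comes from $(u_r,d)$. If $p<r$ we use induction on
$q$. If $p=r$, then $v=u_p$. If $p>r$, then $v$ is followed by a star in the
definition of $u_q$.

Let $K=\{t_k:k\in\nn\}$ be any $(i,j)$-comb of $S'$, with spine $(w_k)$. Heights
and lengths order $S'$ in the same way, so
\[ \hgt(w_0)<\hgt(t_0)<\hgt(w_1)<\hgt(t_1)<\cdots. \]
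Let $v_k$ be the predecessor of $w_{k+1}$ in $R$ of height $\hgt(t_k)$. Then
$w_k\con i\sqsubseteq v_k$, so $v_k\neq t_k$, and $(\dagger)$ gives
$v_k\con *\sqsubseteq w_{k+1}$. Build a strong subtree $R'$ of $R$ with root
$w_0$ on the displayed heights, by prescribing in $R'$
\[ w_k\cdot j=t_k,\qquad w_k\cdot i=v_k,\qquad v_k\cdot *=w_{k+1} \]
and choosing the other nodes arbitrarily. Then $\kappa(R')=K$. It follows that
$\lambda$ sends either all or none of the $(i,j)$-combs of $S'$ into $\hhh_n$.

It remains to find one which is sent into $\hhh_n$. As $S'$ is rich, it includes
an $i$-chain $\{w_k:k\in\nn\}$, and each $S'[w_k\con j]$ includes a $*$-chain
$L_k$. Each $\lambda(L_k)$ includes a member of $\hhh_n$. By Fact \ref{f-M}(b),
some $B\in\hhh_n$ meets $\lambda(L_k)$ for infinitely many $k$. Choose
$k_0<k_1<\cdots$ and $t_l\in L_{k_l}$ with $\lambda(t_l)\in B$ and
$|t_l|<|w_{k_{l+1}}|$. Then $\{t_l:l\in\nn\}$ is an $(i,j)$-comb of $S'$, and its
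image is an infinite subset of $B$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t-main}]
Treating the nodes $s\in T_I$ one at a time in order of length, we choose rich
sets $S_s$ and nodes $\phi(s)\in S_s$ such that
\begin{enumerate}
\item[(C1)] $S_{s\con i}\subseteq S_s[\phi(s)\con i]$ for $i\in I_{|s|}$;
\item[(C2)] for all distinct $i,j\in I_{|s|}$, the map $\lambda$ sends every
$(i,j)$-comb of $S_s$ into $\hhh_{|s|}$;
\item[(C3)] $\phi(s)$ is longer than all previously chosen values of $\phi$.
\end{enumerate}
We start from the rich set $U$. By (C1) the nodes of $S_s$ have length at least
$|s|$, so (C2) is achieved by finitely many applications of Lemma \ref{l-comb}.
Condition (C3) can be met because rich sets contain arbitrarily long nodes.

The map $\psi=\lambda\circ\phi$ is one-to-one. For $x\in[T_I]$, the branch
$\bigcup_l\phi(x|l)$ of $U$ passes through $\phi(x|l)\con x(l)$ for every $l$.
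Hence (a) follows from Lemma \ref{l-star}. Let $K$ be an $(i,j)$-comb of $T_I$
with spine $(w_k)$. Then $i,j\in I_{|w_0|}$, and by (C1) and (C3) the set
$\phi(K)$ is an $(i,j)$-comb of $S_{w_0}$ with spine $(\phi(w_k))$. By (C2) we
get $\psi(K)\in\hhh_{|w_0|}$, which proves (b).
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{t-main} with $I=\{0,1\}$, $Z=\{(A,A):A\in\aaa\}$ and
$\hhh_n=\bbb$ for all $n$. Since $\bbb^\perp$ is closed under finite changes, its
first alternative says that $\aaa$ is countably generated in $\bbb^\perp$. Since
$\aaa$ is hereditary, condition (a) of its second alternative says that all
infinite chains are sent into $\aaa$. Condition (b) says that all combs are sent
into $\bbb$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $Z=\prod_{i\in I}\aaa_i$ and $\hhh_n=\bbb_0\cap\dots\cap\bbb_n$. By Fact
\ref{f-M}, Theorem \ref{t-main} applies. Every $i$-chain is included in a set of
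the form $\{x|l:x(l)=i\}$ with $x\in[T_I]$, and every set of this form is
included in an $i$-chain. So the second alternatives of the two theorems are
equivalent. We check that the first alternatives are equivalent too.

Let $\ccc$ witness Theorem \ref{t-main}(i). For each $n$ and each finite
intersection $C$ of members of $\ccc$ with $C\in\hhh_n^\perp$, fix a
decomposition $C=D_0\cup\dots\cup D_n$ as in Proposition \ref{p-int}. Add to
$\ccc$ all the sets $(\nn\setminus D_j)\cup F$ with $F$ finite. Every member of
$\bbb_j$ is included in such a set, and
$C\cap\bigcap_{j\leq n}\big((\nn\setminus D_j)\cup F_j\big)$ is finite for all
finite $F_0,\dots,F_n$. So the enlarged family witnesses countable separation.

Conversely, let $\ccc$ witness countable separation. We may assume that it
contains $\nn$ and is closed under finite intersections. Suppose that the
requirement in Theorem \ref{t-main}(i) fails for $\ccc$ and some $(A_i)\in Z$.
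The ideals $\hhh_n^\perp$ increase with $n$. Hence there is an ultrafilter $p$,
disjoint from all of them, which contains every $C\in\ccc$ that includes some
$A_i$. In particular $p$ is non-principal and $p\subseteq\co(\bbb_n)$ for all
$n$. By Fact \ref{f-M}(a), choose $B_n\in\bbb_n$ almost disjoint from every
member of the countable family $\ccc\setminus p$. Now every member of $\ccc$
which includes some $A_i$ or some $B_n$ belongs to $p$. No finite intersection of
such sets is finite, which contradicts the choice of $\ccc$.
\end{proof}

\begin{rem}\label{r-DK}
Let $\psi$ be as in Theorem A(ii). To obtain (L), for $z\in2^\nn$ let
$x_z\in2^\nn$ be the concatenation of the blocks $(z(m),1,0,1)$, $m\in\nn$, and
put
\[ A_z=\{x_z|l:l\in\nn\},\qquad B_z=\{(x_z|l)\con1:x_z(l)=0\}. \]
The sequence $x_z$ has infinitely many zeros, no two of them adjacent, so $B_z$
is a comb. It is disjoint from the chain $A_z$. If $x_z$ and $x_{z'}$ first
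differ at $l$, and $x_z(l)=0$, then $(x_z|l)\con1\in B_z\cap A_{z'}$. Hence
$z\mapsto(\psi(A_z),\psi(B_z))$ is a perfect Lusin gap in $(\aaa,\bbb)$.

To obtain (W), define $e:\bt\to\ct$ by
$e(n_0,\dots,n_l)=0^{n_0}1\cdots0^{n_l}1$ and $e(\varnothing)=\varnothing$. This
injection preserves comparability and incomparability. So $\psi\circ e$ sends
infinite chains into $\aaa$. If $E\subseteq\bt$ contains no infinite chain, then
by Ramsey's theorem every infinite subset of $e(E)$ contains an infinite
antichain, and hence a comb. Thus $\psi(e(E))\in\bbb^{\perp\perp}$.
\end{rem}

\begin{rem}
Say that $(\aaa,\bbb)$ \textit{embeds} into $(\aaa',\bbb')$ if some injection of
the underlying sets sends $\aaa$ into $\aaa'$ and $\bbb$ into $\bbb'$. The family
$\Cb$ is an M-family by \cite[Example 1 and Fact 4]{DK}, and the identity map
shows that $(\Ch,\Cb)$ satisfies alternative (ii) of Theorem A. Therefore a pair
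embeds into every pair that satisfies the hypotheses of Theorem A and violates
(i) if and only if it embeds into $(\Ch,\Cb)$. This is the sense in which
Theorem A is optimal.
\end{rem}

\begin{rem}
Let $\iii$ be an analytic bisequential ideal on $\nn$ which contains the finite
sets and is not countably generated. The infinite members of $\iii^\perp$ form a
co-analytic M-family whose orthogonal is $\iii$
\cite[Fact 2 and Proposition 6]{DK}. A subset of $\ct$ without infinite
antichains is a finite union of chains. So Theorem A gives a one-to-one
$\psi:\ct\to\nn$ such that $\psi(E)\in\iii$ if and only if $E$ is a finite union
of chains. Krawczyk's theorem \cite{Kra} only places a restriction of $\iii$
between the chains and the dominated subsets of $\bt$.
\end{rem}

\section{Proof of Theorem C}

\subsection{Families which are not M-families}
Let $\bbb$ be hereditary and not an M-family. By Fact \ref{f-M}(b) there is a
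sequence $(B_n)$ in $\bbb$ such that each member of $\bbb$ meets only finitely
many $B_n$. Shrinking these sets, we may assume that they are pairwise disjoint.
Let $\aaa$ consist of the infinite subsets of $\bigcup_nB_n$ which meet every
$B_n$ in a finite set. This family is Borel, hereditary and orthogonal to $\bbb$.

Given $C_0,C_1,\dots\in\bbb^\perp$, pick a point of
$B_n\setminus(C_0\cup\dots\cup C_n)$ for each $n$. These points form a member of
$\aaa$ which is almost included in no $C_n$. So $\aaa$ is not countably generated
in $\bbb^\perp$.

Every pair in $\aaa\times\bbb$ is separated by one of the countably many sets
$F\cup\bigcup_{n\geq k}B_n$ with $F$ finite. By Fact \ref{f-gap}, (L) fails.
Finally, let $\psi:\bt\to\nn$ be one-to-one and send infinite chains into $\aaa$.
For each $n$ there is $t_n\sqsupseteq(n)$ with
$\psi(t_n)\in\bigcup_{l\geq n}B_l$. The set $\{t_n:n\in\nn\}$ generates a
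well-founded tree, but its image is in $\aaa$ and so not in $\bbb^{\perp\perp}$.
Thus (W) fails, and part (a) is proved.

\subsection{An M-family for which both conclusions fail}
We start from the partition of a maximal almost disjoint family discovered by
P. Simon \cite{Si}. We include his argument in order to have the following form
of it.

\begin{lem}\label{l-simon}
There are an M-family $\sss$ on $\nn$ and pairwise disjoint sets $E_n\in\sss$
such that no member of $\sss^{\perp\perp}$ has infinite intersection with
infinitely many $E_n$.
\end{lem}
\begin{proof}
Fix an infinite maximal almost disjoint family $\mmm$ on $\nn$. Call a set
\textit{big} if it has infinite intersection with infinitely many members of
$\mmm$. Removing finitely many members of $\mmm$ from a big set leaves a big set.

For every decreasing sequence $(X_n)$ of big sets there is a big
$X\subseteq X_0$ with $X\subseteq^*X_n$ for all $n$. Indeed, by maximality we can
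choose recursively $M_k\in\mmm$ and an infinite $P_k\subseteq M_k$ with
$P_k\subseteq^*X_n\setminus\bigcup_{l<k}M_l$ for all $n$. The sets $M_k$ are
distinct, and $X=\bigcup_k(P_k\cap X_k)$ works.

Put $\mmm_{n,0}=\{M\in\mmm:n\notin M\}$ and $\mmm_{n,1}=\mmm\setminus\mmm_{n,0}$.
There are a big set $X$ and $r\in\nn$ such that no big subset of $X$ lies in
$\mmm_{r,0}^\perp\cup\mmm_{r,1}^\perp$. Otherwise we could find decreasing big
sets $X_n\in\mmm_{n,0}^\perp\cup\mmm_{n,1}^\perp$. A set almost included in all of
them has infinite intersection with at most one member of $\mmm$, contrary to the
previous paragraph.

Let $\sss$ consist of the infinite subsets of the sets $X\cap M$ with
$M\in\mmm_{r,1}$. Consider a sequence $(S_n)$ in $\sss$. If infinitely many $S_n$
lie in the same member of $\mmm$, then choosing distinct points, one from each of
them, gives a member of $\sss$ almost included in every $\bigcup_{n\geq k}S_n$.
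Otherwise these unions are big, and some big subset of $X$ is almost included in
all of them. Its intersection with a suitable $M\in\mmm_{r,1}$ belongs to $\sss$.
So $\sss$ is an M-family.

By the choice of $X$, there are distinct $M_0,M_1,\dots\in\mmm_{r,1}$ having
infinite intersection with $X$. Put $E_n=(X\cap M_n)\setminus\bigcup_{l<n}M_l$.
If $P$ has infinite intersection with infinitely many $E_n$, then $P\cap X$ is
big. So $P$ has infinite intersection with a member of
$\mmm_{r,0}\subseteq\sss^\perp$, and $P\notin\sss^{\perp\perp}$.
\end{proof}

We work on the countable set $\ct$ and take $\aaa=\Ch$. For $x\in2^\nn$ let
$\hat x=\{x|n:n\in\nn\}$, and let $Q_n(x)$ be the set of nodes extending
$(x|n)\con(1-x(n))$. The sets $Q_n(x)$ partition $\ct\setminus\hat x$. Fix a
one-to-one map $\pi_x:\ct\setminus\hat x\to\nn$ with $\pi_x(Q_n(x))=E_n$ for all
$n$. An infinite set $D\subseteq\ct$ \textit{converges} to $x$ if, for every $n$,
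all but finitely many of its nodes extend $x|n$. Such a set meets each $Q_n(x)$
in a finite set. Sets converging to different points are almost disjoint.

\begin{lem}\label{l-kill}
There are sets $R_x\subseteq\ct$ $(x\in2^\nn)$, each of them empty or convergent
to $x$, such that for every perfect Lusin gap $(A_z,B_z)_z$ in $(\Ch,\Ch^\perp)$
there are $x$ and $z$ with $\varnothing\neq R_x\subseteq B_z$.
\end{lem}
\begin{proof}
List these gaps in order type $\mathfrak c$. Suppose that points $x_\beta$ have
been chosen for $\beta<\alpha$, and let $(A_z,B_z)_z$ be the $\alpha$-th gap. By
Fact \ref{f-gap}, some pair $(A_z,B_z)$ is separated by none of the sets
\[ \hat x_\beta\quad(\beta<\alpha),\qquad
\{t:t\text{ is comparable with }s\}\quad(s\in\ct). \]
Let $x_\alpha$ be the point with $A_z\subseteq\hat x_\alpha$. The set
$\hat x_\alpha$ does separate $(A_z,B_z)$, so $x_\alpha$ differs from all earlier
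points. For every $n$, infinitely many nodes of $B_z$ extend $x_\alpha|n$. Hence
we can choose $R_{x_\alpha}\subseteq B_z$ converging to $x_\alpha$. For all
remaining $x$ put $R_x=\varnothing$.
\end{proof}

Let $\bbb$ be the family of all infinite $D\subseteq\ct$ such that, for some
$x\in2^\nn$,
\[ D\text{ converges to }x,\qquad D\cap(\hat x\cup R_x)=\varnothing,\qquad
\pi_x(D)\in\sss. \]
It is hereditary, and $\bbb^\perp$ contains every chain and every $R_x$.

\begin{claim}\label{c-dist}
Suppose that the sets $D_n\subseteq\ct$ converge to pairwise distinct points
$y_n$. Then there are $x\in2^\nn$, $n_0<n_1<\cdots$ and $l_0<l_1<\cdots$ with
$D_{n_k}\subseteq^*Q_{l_k}(x)$ for all $k$. Moreover, some member of $\bbb$ is
almost included in each of the sets $\bigcup_{n\geq m}D_n$.
\end{claim}
\begin{proof}
Choose a subsequence $(y_{n_k})$ tending to a point $x$ different from all its
terms, so that the first coordinate $l_k$ at which $y_{n_k}$ differs from $x$
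increases strictly with $k$. This gives the first assertion. The sets
$D'_k=(D_{n_k}\cap Q_{l_k}(x))\setminus R_x$ are infinite, and
$\pi_x(D'_k)\subseteq E_{l_k}$ belongs to $\sss$. As $\sss$ is an M-family, there
is $D\subseteq\bigcup_kD'_k$ with $\pi_x(D)\in\sss$ and
$D\subseteq^*\bigcup_{k\geq m}D'_k$ for all $m$. This set converges to $x$, and
so it belongs to $\bbb$.
\end{proof}

We now verify the four properties required in Theorem C(b).
\medskip

\noindent\textit{The family $\bbb$ is an M-family.} Let $(D_n)$ be a sequence in
$\bbb$. By Claim \ref{c-dist}, after passing to a subsequence we may assume that
all $D_n$ converge to the same point $x$. Deleting finitely many nodes from each,
we may also assume that every node of $D_n$ extends $x|n$. As $\sss$ is an
M-family, there is $D\subseteq\bigcup_nD_n$ with $\pi_x(D)\in\sss$ and
$D\subseteq^*\bigcup_{n\geq m}D_n$ for all $m$. Then $D$ converges to $x$ and
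belongs to $\bbb$.
\medskip

\noindent\textit{The family $\Ch$ is not countably generated in $\bbb^\perp$.} By
Claim \ref{c-dist}, applied to sets of the form $C\cap\hat y$, a set
$C\in\bbb^\perp$ almost includes $\hat y$ for only finitely many $y$.
\medskip

\noindent\textit{Conclusion} (L) \textit{fails, even for
$(\Ch,\bbb^{\perp\perp})$.} We have $\bbb^{\perp\perp}\subseteq\Ch^\perp$. Given a
perfect Lusin gap in $(\Ch,\bbb^{\perp\perp})$, Lemma \ref{l-kill} would produce
an infinite set $R_x\in\bbb^\perp$ inside a member of $\bbb^{\perp\perp}$, which
is impossible.
\medskip

\noindent\textit{Conclusion} (W) \textit{fails.} Suppose that $\psi:\bt\to\ct$
witnesses it. The sets $D_n=\{\psi((n)\con0^m):m\in\nn\}$ are pairwise disjoint
infinite chains, say $D_n\subseteq\hat y_n$. An infinite subset of
$\bigcup_nD_n$ which meets every $D_n$ in a finite set is the image of a subset
of a well-founded tree, so it belongs to $\bbb^{\perp\perp}$. In particular it is
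not a chain, and hence no point occurs infinitely often among the $y_n$.

Apply Claim \ref{c-dist} to a subsequence with distinct $y_n$ to get $x$, $(n_k)$
and $(l_k)$, and put
\[ P=\bigcup_k\pi_x\big(D_{n_k}\cap Q_{l_k}(x)\big). \]
This set has infinite intersection with every $E_{l_k}$. Let $P'\subseteq P$ be
infinite. If $P'\cap E_l$ is infinite for some $l$, then $P'$ includes a member
of $\sss$. Otherwise $\pi_x^{-1}(P')$ converges to $x$ and meets every $D_n$ in a
finite set. It then includes some $D\in\bbb$. The limit of $D$ is $x$, so
$\pi_x(D)$ is a member of $\sss$ included in $P'$. We conclude that
$P\in\sss^{\perp\perp}$, contrary to Lemma \ref{l-simon}. This finishes the proof
of Theorem C.

\begin{rem}\label{r-thin}
Suppose that $X\subseteq2^\nn$ is an uncountable co-analytic set without perfect
subsets; such sets exist if $V=L$. As in \cite{TTT}, let $\aaa$ be the
co-analytic family of infinite chains lying along points of $X$. Each member of
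$\Cb^\perp$ is a finite union of chains, so $\aaa$ is not countably generated in
$\Cb^\perp$. If $(A_z,B_z)_z$ were a perfect Lusin gap in $(\aaa,\Cb)$, the map
sending $z$ to the branch through $A_z$ would be Borel and, by Fact \ref{f-gap},
countable-to-one. Its range would be an uncountable analytic subset of $X$, which
is impossible. So Theorem A for co-analytic $\aaa$ is not provable in ZFC, even
when $\bbb$ is Borel.
\end{rem}

\begin{thebibliography}{ADK}

\bibitem[ADK]{ADK} S. A. Argyros, P. Dodos and V. Kanellopoulos,
\textit{A classification of separable Rosenthal compacta and its applications},
Dissertationes Math. 449 (2008).

\bibitem[APR]{APR} A. Avil\'{e}s, G. Plebanek and J. Rodr\'{\i}guez,
\textit{Tukey classification of some ideals on $\omega$ and the lattices of
weakly compact sets in Banach spaces}, Adv. Math. 310 (2017); arXiv:1406.5526.

\bibitem[AT1]{AT1} A. Avil\'{e}s and S. Todor\v{c}evi\'{c}, \textit{Multiple
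gaps}, Fund. Math. 213 (2011); arXiv:1001.4888.

\bibitem[AT2]{AT2} A. Avil\'{e}s and S. Todor\v{c}evi\'{c}, \textit{Finite basis
for analytic strong $n$-gaps}, Combinatorica 33 (2013); arXiv:1012.4954.

\bibitem[AT3]{AT3} A. Avil\'{e}s and S. Todor\v{c}evi\'{c}, \textit{Analytic
infinite gaps}, Extracta Math., published online July 2025.

\bibitem[Do]{Do} P. Dodos, \textit{Operators whose dual has non-separable range},
J. Funct. Anal. 260 (2011); arXiv:1006.2666.

\bibitem[DK]{DK} P. Dodos and V. Kanellopoulos, \textit{On pairs of definable
orthogonal families}, Illinois J. Math. 52 (2008); arXiv:0805.2033.

\bibitem[Je]{Je} T. Jech, \textit{Set Theory}, third edition, Springer, 2003.

\bibitem[Ke]{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[Kra]{Kra} A. Krawczyk, \textit{Rosenthal compacta and analytic sets},
Proc. Amer. Math. Soc. 115 (1992), 1095--1100.

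\bibitem[Lo]{Lo} A. Louveau, \textit{Une m\'{e}thode topologique pour
l'\'{e}tude de la propri\'{e}t\'{e} de Ramsey}, Israel J. Math. 23 (1976),
97--116.

\bibitem[Ma]{Ma} A. R. D. Mathias, \textit{Happy families}, Ann. Math. Logic 12
(1977), 59--111.

\bibitem[Mi]{Mi} K. R. Milliken, \textit{A partition theorem for the infinite
subtrees of a tree}, Trans. Amer. Math. Soc. 263 (1981), 137--148.

\bibitem[Si]{Si} P. Simon, \textit{A compact Fr\'{e}chet space whose square is
not Fr\'{e}chet}, Comment. Math. Univ. Carolin. 21 (1980), 749--753.

\bibitem[TTT]{TTT} F. D. Tall, S. Todor\v{c}evi\'{c} and S. Tokg\"{o}z,
\textit{The strength of Menger's conjecture}, arXiv:2006.16000.

\bibitem[To1]{To1} S. Todor\v{c}evi\'{c}, \textit{Analytic gaps}, Fund. Math. 150
(1996), 55--66.

\bibitem[To2]{To2} S. Todor\v{c}evi\'{c}, \textit{Introduction to Ramsey Spaces},
Ann. of Math. Studies 174, Princeton University Press, 2010.

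\end{thebibliography}

\end{document}
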